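\documentclass[12pt,reqno]{amsart}
\usepackage{a4,amssymb,amsthm,amsmath,enumerate,url,hyperref}

\title[A ruled residue theorem in arbitrary genus]{A ruled residue theorem for function fields of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\qq}{\mathbb Q}
\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\cc}{\mathbb C}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\mg}[1]{{#1}^{\times}}
\newcommand{\ovl}{\overline}
\newcommand{\mfm}{\mathfrak m}
\newcommand{\car}{\mathsf{char}}
\newcommand{\dv}{\mathsf{div}}
\renewcommand{\setminus}{\smallsetminus}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\swapnumbers
\newtheorem*{thm*}{Theorem}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
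\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\begin{document}

\begin{abstract}
It is proved that a function field in one variable of genus $g$ carries at most $g+1$ extensions of a given valuation on its constant field whose residue field extension is transcendental and non-ruled, and at most $g$ if it has a divisor of odd degree. No condition is imposed on the value group or on the residue field. The bound is refined in terms of the index, and the refined bound is optimal for every genus and every index. For elliptic function fields, the extensions in question are described in all characteristics.

\medskip
\noindent
{\sc Classification (MSC 2020):} 12F20, 12J10, 12J20, 14H05, 14H25

\medskip
\noindent
{\sc Keywords:} valuation, residue field extension, function field in one variable, genus inequality, index, defect
\end{abstract}

\maketitle

\section{Introduction}

This article concerns the residue fields of valuations on a \emph{function field in one variable} $F/E$, that is, on a finitely generated extension of transcendence degree one. Such an extension is \emph{ruled} if $F$ is a rational function field over a finite extension of $E$.

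Fix a valuation $v$ on $E$, with value group $vE$ and residue field $Ev$. We write $\Omega_v(F)$ for the set of extensions $w$ of $v$ to $F$ such that $Fw/Ev$ is transcendental, and $\Omega_v^\ast(F)$ for the set of those $w\in\Omega_v(F)$ for which $Fw/Ev$ is non-ruled. The Ruled Residue Theorem of Ohm \cite{Ohm83}, which extends a result of Nagata \cite{Nag}, states that $\Omega_v^\ast(F)$ is empty if $F/E$ is ruled. How large can this set be in general?

Suppose that $E$ is relatively algebraically closed in $F$ and that $F/E$ has genus $g$. The genus inequality of Mathieu \cite{Mathieu}, Matignon \cite{Mat} and Green, Matignon and Pop \cite{GMP} bounds the number of $w\in \Omega_v(F)$ with a residue field of positive genus, but not the number of those whose residue field belongs to a conic without rational points. Becher and Grimm \cite[Theorem 5.3]{BGr} proved that $|\Omega_v^\ast(F)|\leq g+1$ if $vE=\zz$ and $Ev$ is perfect, and they stated the expectation that both hypotheses can be removed. For discrete valuations of residue characteristic zero, Grimm and Manzano-Flores \cite{GM} obtained variants of the genus inequality which record the absence of rational or real points.

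For arbitrary value groups, special types of curves have been treated. The bound $|\Omega_v^\ast(F)|\leq 1$ is due to Becher and Gupta \cite{BG} for conics when $v(2)=0$, and to Becher, Gupta and Mishra \cite{BGM} for elliptic curves when $v(6)=0$. Dutta \cite{Dut} studied certain curves of prime degree. For hyperelliptic curves, Gupta and Mishra \cite{GuMi} showed that $\Omega_v^\ast(F)$ is finite if $\car(Ev)$ is zero or exceeds the degree of the curve.

We confirm the expectation of Becher and Grimm in full, as a consequence of a more precise inequality. The \emph{index} $\iota(F/E)$ is the least positive degree over $E$ of a divisor of $F/E$. For any function field in one variable $F/E$ with constant field $E'$ and genus $g$, we set
$$\lambda(F/E)=[E':E]\cdot\big(g+\iota(F/E')-1\big)\,.$$
This is a nonnegative integer, and it vanishes exactly when $F/E$ is ruled. To each $w\in\Omega_v(F)$ we attach its \emph{multiplicity} $m(w)$, the product of $[wF:vE]$ and the henselian defect of $w$ (see Section~\ref{S:rt}). The following statement combines Theorems~\ref{T:main} and~\ref{T:optimal} and Corollary~\ref{C:count}.

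\begin{thm*}
Let $F/E$ be a function field in one variable of genus $g$ with constant field $E$, and let $v$ be any valuation on $E$. Let $E^h$ be the henselization of $(E,v)$ and $\iota=\iota(FE^h/E^h)$, which divides $\iota(F/E)$ and $2g-2$.
\begin{enumerate}[$(a)$]
\item We have
$$\sum_{w\in\Omega_v(F)} m(w)\,\lambda(Fw/Ev)\;\leq\; g+\iota-1\;\leq\;\lambda(F/E)\,.$$
\item We have
$$|\Omega_v^\ast(F)|\leq \begin{cases} 1+\frac{g-1}{\iota} & \text{if $\iota$ is odd,}\\[2pt] 2+\frac{2g-2}{\iota} & \text{if $\iota$ is even.}\end{cases}$$
In particular $|\Omega_v^\ast(F)|\leq g+1$, and $|\Omega_v^\ast(F)|\leq g$ if $F/E$ has a divisor of odd degree.
\item The bound in $(b)$ is attained for every pair of integers $g\geq 0$ and $\iota\geq 1$ such that $\iota$ divides $2g-2$.
\end{enumerate}
\end{thm*}

The case $\lambda(F/E)=0$ is Ohm's theorem. The case $\lambda(F/E)=1$ gives the bounds from \cite{BG} and \cite{BGM} in every residue characteristic. For elliptic function fields we also determine, for arbitrary $v$, when $\Omega_v^\ast(F)$ is nonempty (Theorem~\ref{T:elliptic}). The description by reduction types from \cite{BGM} extends to perfect residue fields of characteristic $2$ and $3$, and it can fail for imperfect ones.

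The proof of $(a)$ compares the dimension of a Riemann--Roch space with the dimensions of its reductions. This strategy goes back to Deuring and underlies \cite{Mathieu}, \cite{Mat} and \cite{GMP}. To handle the defect we prove Proposition~\ref{P:dim}, which is a weighted version, for several valuations, of the comparison of the vector space defect with the henselian defect in \cite{GMP}. The index enters through the choice of the space: we subtract a divisor of degree $\iota$ in such a way that the degree of the reduction drops at all valuations simultaneously.

\section{Genus and index}

Let $F/E$ be a function field in one variable. Let $E'$ be its constant field, that is, the relative algebraic closure of $E$ in $F$. Let $r=[E':E]$ and let $g$ be the genus of $F/E'$. Degrees of divisors and dimensions of Riemann--Roch spaces $L(A)$ are always taken over $E$. We set $\chi(F/E)=r(1-g)$. Since $\iota(F/E)=r\cdot\iota(F/E')$, we have
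$$\lambda(F/E)=\iota(F/E)-\chi(F/E)\,.$$

We use the following facts from \cite{Deu}, which hold without any separability assumption. The pole divisor of $x\in F\setminus E'$ has degree $[F:E(x)]$. A canonical divisor has degree $-2\chi(F/E)$. For any divisor $A$ we have
$$\deg A+\chi(F/E)\leq \dim L(A)\leq\max\{0,\deg A+r\}\,,$$
with equality on the left if $\deg A>-2\chi(F/E)$. If $\deg A\geq 2rg$, then $L(A-P)\neq L(A)$ for every prime divisor $P$.

\begin{lem}\label{L:lambda}
If $F/E$ is ruled, then $\lambda(F/E)=0$. Otherwise, either $g\geq 1$ and $\lambda(F/E)\geq\iota(F/E)$, or $g=0$ and $2\lambda(F/E)=\iota(F/E)$.
\end{lem}
\begin{proof}
The extension $F/E'$ is rational if and only if $g=0$ and $\iota(F/E')=1$. If $g=0$, then $\iota(F/E')$ divides $2$. The statement now follows from the definition of $\lambda$.
\end{proof}

\begin{lem}\label{L:pole}
Assume that $E$ is infinite. Let $A$ be a divisor of positive degree and $x_0\in F$. For every sufficiently large integer $a$ there exists $h\in\mg F$ such that, for all but finitely many $c\in E$, the pole divisor of $x_0+ch$ is linearly equivalent to $aA$.
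\end{lem}
\begin{proof}
For large $a$, the divisor $aA$ has degree at least $2rg$ and is linearly equivalent to an effective divisor $D$ with $x_0\in L(D)$. As $E$ is infinite, some $h\in L(D)$ lies in none of the proper subspaces $L(D-P)$, where $P$ runs over the support of $D$. For each such $P$, at most one $c\in E$ satisfies $x_0+ch\in L(D-P)$. For all other $c$, the pole divisor of $x_0+ch$ is $D$.
\end{proof}

\begin{lem}\label{L:const}
Let $M/E$ be a separable algebraic extension.
\begin{enumerate}[$(a)$]
\item If $E'=E$, then $FM=F\otimes_EM$ is a field, $FM/M$ has constant field $M$ and genus $g$, and $\iota(FM/M)$ divides $\iota(F/E)$.
\item If all finite subextensions of $M/E$ have degree prime to $\iota(F/E)$, then $FM=F\otimes_EM$ is a field, $\chi(FM/M)=\chi(F/E)$ and $\iota(FM/M)=\iota(F/E)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part $(a)$ is standard; see \cite{Deu}. In $(b)$, since $r$ divides $\iota(F/E)$, the ring $E'\otimes_EM$ is a field, and we apply $(a)$ to it and to $F/E'$. It remains to see that $\iota(F/E)$ divides the degree $d$ of any divisor of $FM/M$. Such a divisor is defined over a finite subextension $M_0/E$, and its norm to $F$ has degree $d\cdot[M_0:E]$. This gives the claim.
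\end{proof}

\section{Residually transcendental extensions}\label{S:rt}

Let $v$ be a valuation on $E$, with valuation ring $\mc O_v$ and maximal ideal $\mfm_v$. We set $k=Ev$ and $\Gamma=vE\otimes_\zz\qq$. Let $F/E$ be a function field in one variable. The residue of $y\in\mc O_w$ under a valuation $w$ is written $yw$ or $\ovl y$. We refer to \cite{EP} and \cite{End} for general valuation theory.

Let $w\in\Omega_v(F)$, and let $x\in\mc O_w$ be such that $\ovl x$ is transcendental over $k$. Then $w|_{E(x)}$ is the Gauss extension of $v$ with respect to $x$, which has value group $vE$ and residue field $k(\ovl x)$. Hence $wF/vE$ is finite and $Fw/k$ is a function field in one variable. We view $wF$ as a subgroup of $\Gamma$. Denoting henselizations with respect to $w$ by a superscript $h$, we define
$$m(w)=\frac{[F^h:E(x)^h]}{[Fw:k(\ovl x)]}\,.$$
By Ostrowski's Lemma, $m(w)=\delta\cdot[wF:vE]$, where the \emph{henselian defect} $\delta$ is a power of the characteristic exponent of $k$. By Ohm's Independence Theorem (\cite{Ohm89}; see also \cite[Section 1]{KN}), $\delta$ does not depend on the choice of $x$, and hence neither does $m(w)$.

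\begin{lem}\label{L:approx}
Let $w_1,\dots,w_s\in\Omega_v(F)$ be distinct and $R=\mc O_{w_1}\cap\dots\cap\mc O_{w_s}$.
\begin{enumerate}[$(a)$]
\item The residue map $R\to Fw_1\times\dots\times Fw_s$ is surjective.
\item Let $y\in\mg F$, $\gamma\in\Gamma$ and let $a$ be a positive integer. Set $\gamma_j=\frac1a w_j(y)-\gamma$ for $1\leq j\leq s$. If $\gamma_i\in w_iF$, then there exists $z\in\mg F$ with $w_i(z)=\gamma_i$ and $w_j(z)\geq\gamma_j$ for all $j$.
\end{enumerate}
\end{lem}
\begin{proof}
Every nontrivial subgroup of $w_iF$ meets $vE$ nontrivially, so no proper coarsening of $w_i$ extends $v$. Hence the rings $\mc O_{w_i}$ are pairwise incomparable. By \cite[Lemma 3.2.6, Theorem 3.2.7]{EP}, $(a)$ holds and $\mc O_{w_i}$ is the localization of $R$ at $R\cap\mfm_{w_i}$.

For $(b)$, choose an integer $b\geq1$ and $c\in\mg E$ with $v(c)=ab\gamma$. Then $y_0=c^{-1}y^b$ satisfies $w_j(y_0)=ab\gamma_j$ for all $j$. Let $z_0\in\mg F$ with $w_i(z_0)=\gamma_i$. As $z_0^{ab}y_0^{-1}\in\mc O_{w_i}$, there exists $d\in R$ with $w_i(d)=0$ and $dz_0^{ab}y_0^{-1}\in R$. Then $(dz_0)^{ab}y_0^{-1}\in R$, so we can take $z=dz_0$.
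\end{proof}

The next lemma will allow us to assume that $v$ is henselian and that $k$ is infinite.

\begin{lem}\label{L:base}
Assume that $E$ is the constant field of $F/E$.
\begin{enumerate}[$(a)$]
\item Let $(E^h,v^h)$ be the henselization of $(E,v)$. Every $w\in\Omega_v(F)$ extends to some $w'\in\Omega_{v^h}(FE^h)$ with the same residue field and the same multiplicity.
\item Assume that $v$ is henselian and $k$ is finite. Let $w_1,\dots,w_s\in\Omega_v(F)$. There exist a separable algebraic extension $(M,v')$ of $(E,v)$ with infinite residue field and extensions $w_i'\in\Omega_{v'}(FM)$ of the $w_i$ such that passing to these extensions does not change the numbers $m(w_i)$, nor the invariants $\chi$ and $\iota$ of $F/E$ and of $Fw_i/k$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ The henselization $F^h$ of $(F,w)$ contains a copy of $(E^h,v^h)$ and hence of $FE^h$. Let $w'$ be the induced valuation on $FE^h$. Then $(FE^h,w')$ has henselization $F^h$, and $E^h(x)$ has henselization $E(x)^h$ for $x$ as above. This gives the claim.

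$(b)$ Let $p$ be a prime dividing neither $\iota(F/E)$ nor any $\iota(Fw_i/k)$. Let $k'$ be the union of the extensions of $k$ of $p$-power degree, and let $M/E$ be the unramified extension with residue field $k'$. Fix $i$, and $x\in\mc O_{w_i}$ with transcendental residue. By Lemma~\ref{L:const}$(b)$, $Fw_i\otimes_kk'$ is a field. Hence $F\otimes_EM$, $F^h\otimes_EM$ and $E(x)^h\otimes_EM$ are fields to which $w_i$ extends uniquely, and their residue fields arise by tensoring with $k'$. The last two are the henselizations of $FM$ and $M(x)$. Thus the multiplicity is unchanged. The remaining assertions follow from Lemma~\ref{L:const}$(b)$.
\end{proof}

For the rest of this section and in the next one, we fix $x\in F$ transcendental over $E$. Let $u$ be the Gauss extension of $v$ to $K=E(x)$ with respect to $x$, and let $w_1,\dots,w_s$ be \emph{all} extensions of $u$ to $F$. We set $R=\mc O_{w_1}\cap\dots\cap\mc O_{w_s}$ and
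$$n=[F:K],\quad e_i=[w_iF:vE],\quad f_i=[Fw_i:k(\ovl x)],\quad n_i=m(w_i)f_i\,.$$
Let $F_i$ be the henselization of $(F,w_i)$. Then $F\otimes_KK^h\simeq F_1\times\dots\times F_s$ (see \cite[\S17]{End}) and $[F_i:K^h]=n_i$. In particular $n=n_1+\dots+n_s$. For $y\in F$, let $P_y\in K[T]$ be the characteristic polynomial of $y$ for $F/K$. It is the product of the characteristic polynomials of $y$ for the extensions $F_i/K^h$. The roots of the $i$th factor are conjugates of $y\in F_i$ over the henselian field $K^h$, so they all have value $w_i(y)$.

We call $q\in\mc O_v[x]$ \emph{primitive} if $\ovl q\neq0$. For such $q$, let $B_q$ be the integral closure of $E[x,q^{-1}]$ in $F$, and let $B_{q,i}$ be the integral closure of $k[\ovl x,\ovl q^{-1}]$ in $Fw_i$. These are free modules over $E[x,q^{-1}]$ and $k[\ovl x,\ovl q^{-1}]$, of rank $n$ and $f_i$ respectively. Every finite subset of $F$ is contained in $B_q$ for some primitive $q$.

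\begin{lem}\label{L:integral}
Let $1\leq i\leq s$.
\begin{enumerate}[$(a)$]
\item For $y\in R\cap B_q$, the coefficients of $P_y$ lie in $\mc O_v[x,q^{-1}]$, and $yw_i\in B_{q,i}$.
\item Let $D$ and $D_i$ be the pole divisors of $x$ in $F$ and of $\ovl x$ in $Fw_i$. For $l\geq 0$ and $y\in R\cap L(lD)$, we have $yw_i\in L(lD_i)$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ The coefficients of $P_y$ lie in $\mc O_u\cap E[x,q^{-1}]=\mc O_v[x,q^{-1}]$. Reducing the equation $P_y(y)=0$ gives $yw_i\in B_{q,i}$.

$(b)$ We have $y\in L(lD)$ if and only if $y$ is integral over $E[x]$ and $x^{-l}y$ is integral over $E[x^{-1}]$, and similarly in $Fw_i$. Since $u$ is also the Gauss extension with respect to $x^{-1}$, we can apply $(a)$ with $q=1$ to $x$ and to $x^{-1}$.
\end{proof}

The following lemma separates, in a fibre of $x$, the part that belongs to $w_i$.

\begin{lem}\label{L:fibre}
Assume that $v$ is henselian and $k$ is infinite. Let $1\leq i\leq s$ and let $q_0$ be primitive. There exist a primitive multiple $q$ of $q_0$, an element $t\in\mc O_v$ with $\ovl q(\ovl t)\neq0$, and $\eta\in R\cap B_q$ with $\eta w_i=1$, such that the ideal generated by $\eta$ in $B_q/(x-t)B_q$ has dimension $n_i$ over $E$. Moreover, $\iota(F/E)$ divides $n_i$.
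\end{lem}
\begin{proof}
Choose $\varepsilon\in R$ with $\varepsilon w_i=1$ and $\varepsilon w_j=0$ for $j\neq i$. Let $q$ be a primitive multiple of $q_0$ with $\varepsilon\in B_q$, and let $t\in\mc O_v$ with $\ovl q(\ovl t)\neq0$. The coefficients of $P_\varepsilon$ lie in $\mc O_v[x,q^{-1}]$, and by the factorization of $P_\varepsilon$ over $K^h$, its residue polynomial is $(T-1)^{n_i}T^{n-n_i}$.

Substituting $t$ for $x$ in $P_\varepsilon$ yields the characteristic polynomial of $\varepsilon$ on the $n$-dimensional $E$-algebra $S=B_q/(x-t)B_q$. This polynomial lies in $\mc O_v[T]$ and again has residue polynomial $(T-1)^{n_i}T^{n-n_i}$. By Hensel's Lemma it equals $P_1P_0$ with monic $P_1,P_0\in\mc O_v[T]$ such that $\ovl{P_1}=(T-1)^{n_i}$ and $\ovl{P_0}=T^{n-n_i}$. Set $\eta=P_0(\varepsilon)$. Then $\eta\in R\cap B_q$ and $\eta w_i=1$. As $P_0$ and $P_1$ are coprime in $E[T]$, the ideal $\eta S$ is the kernel of $P_1(\varepsilon)$ on $S$, and it has dimension $\deg P_1=n_i$.

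The composition factors of the $B_q$-module $\eta S$ are residue fields of prime divisors of $F/E$. Hence $\iota(F/E)$ divides $n_i$.
\end{proof}

\section{Subspaces and their reductions}\label{S:dim}

We keep the notation introduced before Lemma~\ref{L:integral}. In addition, we fix $y\in\mg F$ and a positive integer $a$. For $h\in F$ and $\gamma\in\Gamma$ we set
$$\nu_j(h)=w_j(h)+\tfrac1aw_j(y)\quad\text{and}\quad M_\gamma=\{h\in F\mid\nu_j(h)\geq\gamma\text{ for }1\leq j\leq s\}\,.$$
The set $\nu_i(\mg F)$ is a union of $e_i$ cosets of $vE$. Let $\Lambda_i$ be a set of representatives for these cosets. For $\gamma\in\Lambda_i$, Lemma~\ref{L:approx}$(b)$ provides $z_{i,\gamma}\in\mg F$ such that
$$w_i(z_{i,\gamma})=\tfrac1aw_i(y)-\gamma\quad\text{and}\quad z_{i,\gamma}M_\gamma\subseteq R\,.$$
We obtain an $\mc O_v$-linear map
$$\rho_{i,\gamma}:M_\gamma\to Fw_i,\quad h\mapsto(z_{i,\gamma}h)w_i\,,$$
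which is nonzero at $h$ if and only if $\nu_i(h)=\gamma$. We apply it to tuples coordinatewise. For $N\geq1$ and a finite-dimensional $E$-subspace $U$ of $F^N$, we set
$$U_{i,\gamma}=\rho_{i,\gamma}(U\cap M_\gamma^N)\subseteq(Fw_i)^N\quad\text{and}\quad\mu_i(U)=\max_{\gamma\in\Lambda_i}\,\dim_kU_{i,\gamma}\,.$$

\begin{lem}\label{L:basic}
\begin{enumerate}[$(a)$]
\item We have $\dim_kU_{i,\gamma}\leq\dim_EU$.
\item For every nonzero $h\in F^N$ there exist $c\in\mg E$, an index $i$ and $\gamma\in\Lambda_i$ such that $ch\in M_\gamma^N$ and $\rho_{i,\gamma}(ch)\neq0$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ A nontrivial $E$-linear relation between elements of $U\cap M_\gamma^N$ can be scaled so that its coefficients lie in $\mc O_v$ and one of them is a unit. It then yields a nontrivial $k$-linear relation between their images.

$(b)$ Take the minimum of all $\nu_j$ on all coordinates of $h$. Let $i$ be an index at which it is attained, and scale $h$ so that the minimum lies in $\Lambda_i$.
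\end{proof}

In the presence of defect, the sum of the dimensions of the spaces $U_{i,\gamma}$ can be smaller than $\dim_EU$. The next statement controls this loss.

\begin{prop}\label{P:dim}
Assume that $v$ is henselian and $k$ is infinite. For every finite-dimensional $E$-subspace $W$ of $F$ we have
$$\dim_EW\leq\sum_{i=1}^sm(w_i)\,\mu_i(W)\,.$$
\end{prop}
\begin{proof}
Set $d=\dim_EW$ and $\theta=n(d+1)$. We will show that
\begin{equation}\label{E:claim}
\dim_EU\leq n\theta d+\sum_{i=1}^sm(w_i)\,\mu_i(U)
\end{equation}
for every $N\geq1$ and every $E$-subspace $U$ of $W^N$. Since $\mu_i(W^N)=N\mu_i(W)$, the statement then follows by taking $U=W^N$, dividing by $N$ and letting $N$ grow.

We will use twice that a subspace of $(Fw_i)^N$ of dimension $b$, over $k$ or over $Fw_i$, projects injectively to a suitable set of at most $b$ coordinates. We prove \eqref{E:claim} by induction on $\mu_1(U)+\dots+\mu_s(U)$.

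Suppose first that $\mu_i(U)\leq\theta$ for all $i$. There are $e_1+\dots+e_s\leq n$ spaces $U_{i,\gamma}$. Hence there is a set $J$ of at most $n\theta$ coordinates to which each of them projects injectively. By Lemma~\ref{L:basic}$(b)$, the projection $U\to W^J$ is then injective. Thus $\dim_EU\leq n\theta d$.

Suppose now that $\mu_i(U)>\theta$ for some $i$. It suffices to find a subspace $U'$ of $U$ with
\begin{equation}\label{E:step}
\dim_E(U/U')\leq n_i\quad\text{and}\quad\mu_i(U')\leq\mu_i(U)-f_i\,.
\end{equation}
Indeed, we have $\mu_j(U')\leq\mu_j(U)$ for all $j$ and $n_i=m(w_i)f_i$, so \eqref{E:claim} for $U'$ implies \eqref{E:claim} for $U$.

Let $\Lambda$ be the set of $\gamma\in\Lambda_i$ with $\dim_kU_{i,\gamma}>nd$. We have $U_{i,\gamma}\subseteq(W_{i,\gamma})^N$ and $\dim_kW_{i,\gamma}\leq d$. If the $Fw_i$-span of $U_{i,\gamma}$ has dimension $b$, then $U_{i,\gamma}$ therefore embeds into $(W_{i,\gamma})^b$, and $\dim_kU_{i,\gamma}\leq bd$. Hence, for $\gamma\in\Lambda$, this span has dimension greater than $n$. As $|\Lambda|f_i\leq e_if_i\leq n$, we can successively choose vectors
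$$\xi_{\gamma,l}\in U_{i,\gamma}\qquad(\gamma\in\Lambda,\ 1\leq l\leq f_i)$$
which, taken all together, are linearly independent over $Fw_i$.

Let $\beta_1,\dots,\beta_{f_i}$ be a basis of $Fw_i$ over $k(\ovl x)$. There is an $Fw_i$-linear form $\ovl\varphi$ on $(Fw_i)^N$ with $\ovl\varphi(\xi_{\gamma,l})=\beta_l$ for all $\gamma\in\Lambda$ and all $l$. By Lemma~\ref{L:approx}$(a)$, we can lift it to a linear form $\varphi$ on $F^N$ with coefficients in $R$.

Choose a primitive polynomial $q_0$ such that $B_{q_0}$ contains $W$, the coefficients of $\varphi$ and the elements $z_{i,\gamma}$ for $\gamma\in\Lambda$, and such that $\beta_1,\dots,\beta_{f_i}$ is a basis of $B_{q_0,i}$ over $k[\ovl x,\ovl{q_0}^{-1}]$. These properties persist for every primitive multiple of $q_0$. Take $q$, $t$ and $\eta$ as in Lemma~\ref{L:fibre}, and set
$$U'=\{h\in U\mid\eta\,\varphi(h)\in(x-t)B_q\}\,.$$
This is the kernel of an $E$-linear map from $U$ to the ideal generated by $\eta$ in $B_q/(x-t)B_q$. Hence $\dim_E(U/U')\leq n_i$.

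Let $\gamma\in\Lambda$ and $h\in U'\cap M_\gamma^N$. The element $(x-t)^{-1}z_{i,\gamma}\,\eta\,\varphi(h)$ lies in $B_q$. It also lies in $R$, because $x-t\in\mg R$. By Lemma~\ref{L:integral}$(a)$, its residue under $w_i$ lies in $B_{q,i}$. As $\eta w_i=1$, this shows that
$$\ovl\varphi(U'_{i,\gamma})\subseteq(\ovl x-\ovl t)B_{q,i}\,.$$
On the other hand, $\beta_1,\dots,\beta_{f_i}$ are $k$-linearly independent modulo $(\ovl x-\ovl t)B_{q,i}$, because $\ovl q(\ovl t)\neq0$. Therefore $U'_{i,\gamma}$ has trivial intersection with the $k$-span of $\xi_{\gamma,1},\dots,\xi_{\gamma,f_i}$, whereby $\dim_kU'_{i,\gamma}\leq\dim_kU_{i,\gamma}-f_i$.

For $\gamma\in\Lambda_i\setminus\Lambda$ we have $\dim_kU'_{i,\gamma}\leq nd=\theta-n\leq\mu_i(U)-f_i$. This proves \eqref{E:step}.
\end{proof}

\section{Counting non-ruled valuations}

In this section, $v$ is a valuation on $E$ with residue field $k$, and $F/E$ is a function field in one variable of genus $g$ with constant field $E$.

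\begin{prop}\label{P:hensel}
Assume that $v$ is henselian.
\begin{enumerate}[$(a)$]
\item For every $w\in\Omega_v(F)$, the index $\iota(F/E)$ divides $m(w)\,\iota(Fw/k)$.
\item We have $\sum_{w\in\Omega_v(F)}m(w)\,\lambda(Fw/k)\leq\lambda(F/E)$.
\end{enumerate}
\end{prop}
\begin{proof}
If $v$ is trivial, then $\Omega_v(F)$ consists of the trivial valuation, which has multiplicity $1$, and both statements are clear. So let $v$ be nontrivial. It suffices to prove $(b)$ for the sum over a finite subset $\Omega$ of $\Omega_v(F)$. By Lemma~\ref{L:base}$(b)$, we may thus assume in both parts that $k$ is infinite.

$(a)$ By Lemma~\ref{L:pole} for $Fw/k$, for every large integer $a$ there exists $x\in\mc O_w$ with $[Fw:k(\ovl x)]=a\,\iota(Fw/k)$. By Lemma~\ref{L:fibre}, $\iota(F/E)$ divides $a\,m(w)\,\iota(Fw/k)$. We conclude by comparing two consecutive values of $a$.

$(b)$ Let $A$ be a divisor of $F/E$ of degree $\iota(F/E)$. By Lemma~\ref{L:approx}$(a)$, some $x_0\in F$ has a transcendental residue under every $w\in\Omega$. Take $a$ and $h$ as in Lemma~\ref{L:pole}. As $v$ is nontrivial, infinitely many $c\in E$ satisfy $w(ch)>0$ for all $w\in\Omega$. We thus find an element $x=x_0+ch$ which has a transcendental residue under every $w\in\Omega$ and whose pole divisor $D$ is linearly equivalent to $aA$. Let $y\in\mg F$ be such that
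$$\dv(y)=D-aA\,.$$
We use the notation of Section~\ref{S:dim} for these $x$, $y$ and $a$. Note that $\Omega\subseteq\{w_1,\dots,w_s\}$. Let $D_i$ be the pole divisor of $\ovl x$ in $Fw_i$, so that $\deg D_i=f_i$. For an integer $l\geq1$, consider
$$W=L(lD-A)\,.$$
We claim that, if $l$ is large enough, then
\begin{equation}\label{E:mu}
\mu_i(W)\leq lf_i-\lambda(Fw_i/k)\quad\text{for }1\leq i\leq s\,.
\end{equation}

Fix $i$ and $\gamma\in\Lambda_i$, and write $z=z_{i,\gamma}$. Choose an integer $b\geq1$ and $c'\in\mg E$ with $v(c')=-ab\gamma$, and set $p=c'y^bz^{-ab}$. Then $w_i(p)=0$. For $h'\in W\cap M_\gamma$ we have $yh'^a\in L((al-1)D)$ and $w_j(yh'^a)\geq a\gamma$ for all $j$. Hence
$$p\cdot(zh')^{ab}=c'(yh'^a)^b\in R\cap L\big(b(al-1)D\big)\,.$$
By Lemma~\ref{L:integral}$(b)$, every $\xi\in W_{i,\gamma}$ thus satisfies $\ovl p\,\xi^{ab}\in L(b(al-1)D_i)$. Let $G$ be the largest divisor of $Fw_i/k$ with
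$$ab\,G\leq\dv(\ovl p)+b(al-1)D_i\,.$$
Then $W_{i,\gamma}\subseteq L(G)$ and $\deg G\leq(l-\frac1a)f_i<lf_i$. Both $\deg G$ and $lf_i$ are multiples of $\iota(Fw_i/k)$, so in fact
$$\deg G\leq lf_i-\iota(Fw_i/k)\,.$$
If $\deg G>-2\chi(Fw_i/k)$, it follows that
$$\dim_kL(G)=\deg G+\chi(Fw_i/k)\leq lf_i-\lambda(Fw_i/k)\,.$$
Otherwise $\dim_kL(G)$ is bounded by a constant that depends only on $Fw_i/k$. This proves \eqref{E:mu} for large $l$.

By Riemann's inequality, $\dim_EW\geq ln-\iota(F/E)+\chi(F/E)=ln-\lambda(F/E)$. Since $\sum_im(w_i)f_i=n$, Proposition~\ref{P:dim} and \eqref{E:mu} yield
$$ln-\lambda(F/E)\leq\dim_EW\leq ln-\sum_{i=1}^sm(w_i)\,\lambda(Fw_i/k)\,.$$
As all $\lambda(Fw_i/k)$ are nonnegative, the statement follows.
\end{proof}

We now drop the assumption that $v$ is henselian and set $\iota=\iota(FE^h/E^h)$. By Lemma~\ref{L:const}$(a)$, $\iota$ divides $\iota(F/E)$ and hence $2g-2$.

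\begin{thm}\label{T:main}
We have
$$\sum_{w\in\Omega_v(F)}m(w)\,\lambda(Fw/Ev)\leq g+\iota-1\leq\lambda(F/E)\,.$$
Moreover, $\iota$ divides $m(w)\,\iota(Fw/Ev)$ for every $w\in\Omega_v(F)$.
\end{thm}
\begin{proof}
By Lemma~\ref{L:const}$(a)$ we have $\lambda(FE^h/E^h)=g+\iota-1\leq\lambda(F/E)$. By Lemma~\ref{L:base}$(a)$, there is an injective map $\Omega_v(F)\to\Omega_{v^h}(FE^h)$ which preserves residue fields and multiplicities. We conclude by Proposition~\ref{P:hensel}.
\end{proof}

\begin{cor}\label{C:count}
We have
$$|\Omega_v^\ast(F)|\leq\gcd(2,\iota)\cdot\Big(1+\frac{g-1}\iota\Big)\,.$$
In particular $|\Omega_v^\ast(F)|\leq g+1$, and $|\Omega_v^\ast(F)|\leq g$ if $F/E$ has a divisor of odd degree.
\end{cor}
\begin{proof}
Let $w\in\Omega_v^\ast(F)$. By Lemma~\ref{L:lambda} and the last part of Theorem~\ref{T:main}, the positive integer $m(w)\lambda(Fw/Ev)$ is at least $\iota$, or else its double is divisible by $\iota$. In both cases it is at least $\iota/\gcd(2,\iota)$. The bound now follows from Theorem~\ref{T:main}.

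If $g\geq1$, this bound is at most $g$ for odd $\iota$ and at most $g+1$ for even $\iota$. If $g=0$, then $\iota\in\{1,2\}$ and the bound equals $\iota-1$. Finally, $\iota$ is odd if $F/E$ has a divisor of odd degree.
\end{proof}

\begin{rem}
For distinct $w_1,\dots,w_s\in\Omega_v(F)$, the two parts of Theorem~\ref{T:main} give
$$1-g\leq(1-s)\,\iota+\sum_{i=1}^sm(w_i)\,\chi(Fw_i/Ev)\,.$$
With $1$ in place of $\iota$, this is the shape of the genus inequality in \cite{Mat} and \cite{GMP}. Theorem~\ref{T:main} does not distinguish between a divisor of degree one and a prime divisor of degree one, so we do not claim that it contains the inequalities of \cite{GM} concerning rational or real points.
\end{rem}

\section{Non-ruled valuations on elliptic function fields}

Let $v$ be an arbitrary valuation on $E$ and $k=Ev$. We call $F/E$ \emph{elliptic} if it has genus $1$ and a prime divisor of degree $1$; then $\lambda(F/E)=1$. We begin with a lemma for general function fields. The idea of using an element of minimal degree with transcendental residue is taken from \cite{Ohm83}.

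\begin{lem}\label{L:Ohm}
Let $F/E$ be a function field in one variable and $w\in\Omega_v^\ast(F)$. There exists $Z\in\mc O_w$ such that $\ovl Z$ is transcendental over $k$ and $[F:E(Z)]\leq2\lambda(F/E)$.
\end{lem}
\begin{proof}
Among the elements of $\mc O_w$ with transcendental residue, choose $Z$ such that $d=[F:E(Z)]$ is minimal. Let $\ell$ be the constant field of $Fw/k$. Let $A$ be a divisor of degree $d-\iota(F/E)$ and $W=L(A)$. Then $\dim_EW\geq d-\lambda(F/E)$. For nonzero $h,h'\in W$, the pole divisor of $h/h'$ has degree less than $d$. If $w(h)\geq w(h')$, the residue of $h/h'$ therefore lies in $\ell$.

Consider a sum $\sum_jh_jZ^j$ with $h_j\in W$ not all zero. Taking out a coefficient $h$ of minimal value, we write it as $h\varepsilon$, where $\varepsilon\in\mg{\mc O}_w$ and $\ovl\varepsilon\in\ell[\ovl Z]$. In particular the sum is nonzero. Hence the $E(Z)$-span $V$ of $W$ has dimension $\dim_EW$.

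Suppose that $d>2\lambda(F/E)$. Then $2\dim_{E(Z)}V>d$, so $V\cap tV\neq0$ for every $t\in\mg{\mc O}_w$. Clearing denominators, we see that $t$ is a quotient of two sums as above, whereby $\ovl t\in\ell(\ovl Z)$. Thus $Fw=\ell(\ovl Z)$, which is a contradiction.
\end{proof}

We consider equations of the form
\refstepcounter{thm}
\begin{equation}\label{E:W}\tag{\thethm}
Y^2+a_1XY+a_3Y=a_0X^3+a_2X^2+a_4X+a_6\,.
\end{equation}

\begin{lem}\label{L:curves}
Let $C$ be the projective plane curve given by \eqref{E:W} with coefficients in $k$.
\begin{enumerate}[$(a)$]
\item If $a_0=1$, then $C$ is integral, and $k(C)/k$ is elliptic if $C$ is regular and rational otherwise.
\item Let $a_0=0$, so that $C$ is a conic. Then $C$ is integral with $k(C)/k$ non-ruled if and only if $C(k)=\emptyset$. In this case $k(C)/k$ has genus $0$ and constant field $k$.
\end{enumerate}
\end{lem}
\begin{proof}
$(a)$ A Weierstra{\ss} cubic is integral, has arithmetic genus $1$ and has a smooth rational point. Its normalization has genus $1$ if the cubic is regular, and genus $0$ otherwise.

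$(b)$ Suppose that $C$ is integral and has a rational point. If this point is smooth, then $k(C)/k$ is rational. Otherwise $C$ is given by a binary form in suitable coordinates, and $k(C)/k$ is ruled.

Suppose that $C(k)=\emptyset$. Then $C$ contains no line, so it is integral. If the constant field of $k(C)/k$ were larger than $k$, then we would have $k(C)=k(\vartheta)(X)$ with $\vartheta$ quadratic over $k$. By the equation, $Y=L_1+\vartheta L_2$ with $L_1,L_2\in k[X]$ of degree at most $1$, and the homogenizations of $Y-L_1$ and $L_2$ would have a common zero in $C(k)$. So the constant field is $k$, and the genus is $0$. As $C(k)=\emptyset$, the extension $k(C)/k$ is not rational.
\end{proof}

An equation \eqref{E:W} with coefficients in $\mc O_v$ is said to be \emph{of type I} if $a_0=1$ and its reduction is a regular cubic over $k$. It is \emph{of type II} if $a_0\in\mfm_v$ and its reduction is a projective conic without $k$-rational points.

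\begin{thm}\label{T:elliptic}
Let $F/E$ be elliptic. Then $|\Omega_v^\ast(F)|\leq1$, with equality if and only if $F=E(X,Y)$ for some $X,Y$ that satisfy an equation of type I or II. In this case, the valuation $w\in\Omega_v^\ast(F)$ is the unique extension to $F$ of the Gauss extension with respect to $X$, we have $m(w)=1$ and $wF=vE$, and $Fw$ is the function field of the reduced curve.
\end{thm}
\begin{proof}
The bound is a case of Corollary~\ref{C:count}. Suppose that $F=E(X,Y)$ with an equation of type I or II, and let $w$ extend the Gauss extension with respect to $X$. By Lemma~\ref{L:curves}, the reduced equation is irreducible, so $[k(\ovl X,\ovl Y):k(\ovl X)]=2=[F:E(X)]$. By the Fundamental Inequality, $w$ is the unique extension, $m(w)=1$ and $Fw=k(\ovl X,\ovl Y)$. By Lemma~\ref{L:curves}, $w\in\Omega_v^\ast(F)$.

Conversely, let $w\in\Omega_v^\ast(F)$ and take $Z$ as in Lemma~\ref{L:Ohm}. As $Fw/k$ is non-ruled, we have $[Fw:k(\ovl Z)]=[F:E(Z)]=2$, and $k$ is the constant field of $Fw/k$. Choose $Y_0\in\mc O_w$ with $\ovl{Y_0}\notin k(\ovl Z)$. The residues of the elements $Z^j$ and $Z^jY_0$ with $j\geq0$ are $k$-linearly independent. Any finite-dimensional $E$-subspace $W$ of $F$ is carried into the $E$-span of these elements by multiplication with a primitive polynomial in $Z$. Gaussian elimination with pivots of minimal value thus shows that the residues of $W\cap\mc O_w$ form a $k$-space of dimension $\dim_EW$.

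Let $Q$ be a prime divisor of degree $1$. Applying this to $L(2Q)$ and $L(3Q)$, we find $X\in L(2Q)\cap\mc O_w$ and $Y\in L(3Q)\cap\mc O_w$ such that $1,\ovl X,\ovl Y$ are $k$-linearly independent. Then $X$ and $Y$ have pole divisors $2Q$ and $3Q$. Hence $F=E(X,Y)$, and an equation \eqref{E:W} holds with coefficients in $E$. Since $\ovl X\notin k$, it is transcendental over $k$. As $Fw/k$ is non-ruled, we get $[Fw:k(\ovl X)]=2$, so $w$ is the only extension of $w|_{E(X)}$ to $F$. By Lemma~\ref{L:integral}$(a)$, the coefficients of \eqref{E:W} lie in $\mc O_v$.

If $\ovl Y\in k(\ovl X)$, then the reduced equation forces $\ovl Y$ to be a polynomial in $\ovl X$ of degree at most $1$, which we have excluded. Hence the reduced curve is integral with function field $Fw$. If $a_0$ is a unit, we achieve $a_0=1$ by passing to $(a_0X,a_0Y)$. By Lemma~\ref{L:curves}, the equation is then of type I or II.
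\end{proof}

We say that $F/E$ has \emph{good reduction} if it is given by an equation of type I whose reduction is smooth, and \emph{potential good reduction} if this holds after a finite extension of $(E,v)$. For $v(6)=0$, the next statement is the main theorem of \cite{BGM}.

\begin{cor}\label{C:types}
Let $F$ be the function field of an elliptic curve over $E$. Assume that $k$ is perfect or that $\car(k)\notin\{2,3\}$.
\begin{enumerate}[$(a)$]
\item If $F/E$ has good reduction, then $\Omega_v^\ast(F)$ has exactly one element, and its residue field is elliptic over $k$.
\item If $F/E$ has potential good reduction but not good reduction, then $\Omega_v^\ast(F)=\emptyset$.
\item In the remaining case, $\Omega_v^\ast(F)$ has at most one element, and the residue field of such an element is the function field of a smooth conic over $k$.
\end{enumerate}
\end{cor}
\begin{proof}
By the hypothesis on $k$, a regular Weierstra{\ss} cubic over $k$ is smooth. So type I amounts to good reduction. By Theorem~\ref{T:elliptic}, it remains to show that an equation of type II has a smooth reduction and excludes potential good reduction.

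Consider such an equation. Every conic over a perfect field of characteristic $2$ has a rational point, so $\car(k)\neq2$. Having no rational point, the reduced conic is smooth, and the form $Y^2+\ovl{a_1}XY-\ovl{a_2}X^2$ is anisotropic. Hence $a_1^2+4a_2\in\mg{\mc O}_v$. The pair $(a_0X,a_0Y)$ satisfies a Weierstra{\ss} equation over $\mc O_v$ whose reduction is the nodal cubic $Y^2+\ovl{a_1}XY=X^3+\ovl{a_2}X^2$. Its invariants satisfy $v(c_4)=0<v(\Delta)$, so $j=c_4^3/\Delta\notin\mc O_v$; see \cite[III.1]{Sil}. Potential good reduction would imply $j\in\mc O_v$.
\end{proof}

\begin{ex}
Part $(b)$ fails without the hypothesis on $k$. Let $\car(E)=0$ and $\car(k)=3$, and let $a\in\mc O_v$ be such that $\ovl a$ is not a cube in $k$. The curve $Y^2=X^3+a$ has $j=0$, so its function field $F$ has potential good reduction. The reduced cubic has exactly one non-smooth point, and the maximal ideal there is generated by $Y$. Hence the equation is of type I, and $\Omega_v^\ast(F)=\{w\}$, where the regular projective model of $Fw/k$ is not smooth. By the uniqueness of $w$, $F/E$ does not have good reduction. For $\car(k)=2$, the same applies to $Y^2=X^3+aX$ if $\ovl a$ is not a square.
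\end{ex}

\section{Optimality of the bounds}

The value $g+1$ is known to be attained over $\rr(\!(t)\!)$ by the curve $Y^2=-\prod_{i=0}^g(X^2+t^{2i})$; see \cite[Example 4.5]{Man}. To treat every index, we smooth a suitable nodal curve. Curves of prescribed genus and index over local fields were constructed in a similar way by Clark \cite{Cla}.

We use the following result of Conrad \cite[Theorem B.2]{Bak}. Every proper geometrically connected curve over a field $k$ with at most ordinary double points is the special fibre of a regular, proper and flat scheme over $k[\![t]\!]$ with smooth generic fibre.

\begin{thm}\label{T:optimal}
Let $g\geq0$ and $\iota\geq1$ be integers such that $\iota$ divides $2g-2$. There exist a field $k$ of characteristic $0$ and a function field in one variable $F$ with constant field $E=k(\!(t)\!)$, of genus $g$ and index $\iota$, such that the $t$-adic valuation $v$ satisfies
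$$|\Omega_v^\ast(F)|=\gcd(2,\iota)\cdot\Big(1+\frac{g-1}\iota\Big)\,.$$
\end{thm}
\begin{proof}
Let $s$ be the number on the right. If $s=0$, then $(g,\iota)=(0,1)$ and we take $F=E(X)$. Let $s\geq1$. We first construct an extension $L/k$ of degree $\iota$ and smooth projective integral curves $C_1,\dots,C_s$ over $k$ such that each $k(C_j)/k$ is non-ruled of index $\iota$ and each $C_j$ has infinitely many closed points with residue field $L$.

For odd $\iota$, let $k=\cc(\!(\tau)\!)$ and $L=\cc(\!(\tau^{1/\iota})\!)$. Let $\mc E$ be an elliptic curve over $\cc$. Following \cite{LT}, let $C$ be the torsor under $\mc E$ over $k$ given by an injective homomorphism $\mathsf{Gal}(L/k)\to\mc E(\cc)$. The reduction map $\mc E(L)\to\mc E(\cc)$ shows that the class of $C$ has order $\iota$. So $\iota$ divides the degree of every closed point of $C$, and $C(L)\simeq\mc E(L)$ is infinite. We take $C_j=C$ for all $j$. Here $\chi(k(C_j)/k)=0$.

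For even $\iota$, let $G$ be the dihedral group of order $\iota$, generated by two involutions $\sigma_0$ and $\sigma_1$, which coincide if $\iota=2$. Let $L_0/k_0$ be a Galois extension in characteristic $0$ with group $G$, and set $k=k_0(\!(\tau)\!)$ and $L=L_0(\!(\tau)\!)$. Let $K_j\subseteq L$ be the fixed field of $\sigma_0$ for even $j$ and of $\sigma_1$ for odd $j$. Since $L/K_j$ is an unramified quadratic extension, the quaternion algebra $(L/K_j,\tau)$ is a division algebra, and it is split by $L$. Let $C_j$ be the associated conic over $K_j$, viewed as a curve over $k$. It has the required properties, with $\chi(k(C_j)/k)=\iota/2$.

In both cases we form a chain $\mc Y$ by identifying, for $1\leq j<s$, a point of $C_j$ with a point of $C_{j+1}$. All these points are chosen distinct and with residue field $L$, which in the even case is identified with $L$ over $K_j$ on $C_j$. The curve $\mc Y$ is proper and has only ordinary double points. We have $H^0(\mc Y,\mc O_{\mc Y})=k$; in the even case this ring is $K_1\cap\dots\cap K_s$, and $s=1$ occurs only for $\iota=2$. Thus $\mc Y$ is geometrically connected, and
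$$\chi(\mc Y,\mc O_{\mc Y})=\sum_{j=1}^s\chi(k(C_j)/k)-(s-1)\,\iota=1-g\,.$$

Let $\mc X$ be a regular, proper and flat scheme over $k[\![t]\!]$ with special fibre $\mc Y$, and let $F$ be its function field. Then $F/E$ has constant field $E$ and genus $g$. The degree of a closed point of the generic fibre is the intersection number of its closure with $C_1+\dots+C_s$. It is therefore a sum of degrees of divisors on the $C_j$, and hence a multiple of $\iota$. By Hensel's Lemma, a smooth point of $\mc Y$ with residue field $L$ lifts to a point over $L(\!(t)\!)$. Hence $\iota(F/E)=\iota$.

The local rings of $\mc X$ at the generic points of $C_1,\dots,C_s$ give $s$ distinct elements of $\Omega_v^\ast(F)$. By Corollary~\ref{C:count}, there are no others.
\end{proof}

\begin{thebibliography}{GMP89}

\bibitem[Bak08]{Bak}
M.~Baker, \emph{Specialization of linear systems from curves to graphs}, with an appendix by B.~Conrad, Algebra Number Theory \textbf{2} (2008), 613--653.

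\bibitem[BGr24]{BGr}
K.J.~Becher, D.~Grimm, \emph{Nonsplit conics in the reduction of an arithmetic curve}, Math.~Z. \textbf{306} (2024); arXiv:2005.11855.

\bibitem[BGu21]{BG}
K.J.~Becher, P.~Gupta, \emph{A ruled residue theorem for function fields of conics}, J.~Pure Appl.~Algebra \textbf{225} (2021); arXiv:1910.00479.

\bibitem[BGM23]{BGM}
K.J.~Becher, P.~Gupta, S.C.~Mishra, \emph{A ruled residue theorem for function fields of elliptic curves}, arXiv:2303.02100.

\bibitem[Cla07]{Cla}
P.L.~Clark, \emph{On the indices of curves over local fields}, Manuscripta Math. \textbf{124} (2007), 411--426.

\bibitem[Deu73]{Deu}
M.~Deuring, \emph{Lectures on the theory of algebraic functions of one variable}, Lecture Notes in Math. \textbf{314}, Springer, 1973.

\bibitem[Dut23]{Dut}
A.~Dutta, \emph{A ruled residue theorem for algebraic function fields of curves of prime degree}, arXiv:2305.19117.

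\bibitem[End72]{End}
O.~Endler, \emph{Valuation theory}, Springer, 1972.

\bibitem[EP05]{EP}
A.J.~Engler, A.~Prestel, \emph{Valued fields}, Springer, 2005.

\bibitem[GMP89]{GMP}
B.~Green, M.~Matignon, F.~Pop, \emph{On valued function fields I}, Manuscripta Math. \textbf{65} (1989), 357--376.

\bibitem[GrM25]{GM}
D.~Grimm, G.~Manzano-Flores, \emph{Arithmetic genus inequalities with an application to sums of squares}, arXiv:2501.03369.

\bibitem[GuM25]{GuMi}
P.~Gupta, S.C.~Mishra, \emph{A ruled residue theorem for function fields of hyperelliptic curves}, arXiv:2507.10365.

\bibitem[KN13]{KN}
F.-V.~Kuhlmann, A.~Naseem, \emph{Defects of algebraic function fields, completion defects and defect quotients}, arXiv:1304.0198.

\bibitem[LT58]{LT}
S.~Lang, J.~Tate, \emph{Principal homogeneous spaces over abelian varieties}, Amer.~J.~Math. \textbf{80} (1958), 659--684.

\bibitem[Man22]{Man}
G.~Manzano-Flores, \emph{Sums of squares in function fields over henselian discretely valued fields}, arXiv:2203.14357.

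\bibitem[Mat69]{Mathieu}
H.~Mathieu, \emph{Das Verhalten des Geschlechts bei Konstantenreduktionen algebraischer Funktionenk\"orper}, Arch.~Math. \textbf{20} (1969), 597--611.

\bibitem[Mat87]{Mat}
M.~Matignon, \emph{Genre et genre r\'esiduel des corps de fonctions valu\'es}, Manuscripta Math. \textbf{58} (1987), 179--214.

\bibitem[Nag67]{Nag}
M.~Nagata, \emph{A theorem on valuation rings and its applications}, Nagoya Math.~J. \textbf{29} (1967), 85--91.

\bibitem[Ohm83]{Ohm83}
J.~Ohm, \emph{The ruled residue theorem for simple transcendental extensions of valued fields}, Proc.~Amer.~Math.~Soc. \textbf{89} (1983), 16--18.

\bibitem[Ohm89]{Ohm89}
J.~Ohm, \emph{The henselian defect for valued function fields}, Proc.~Amer.~Math.~Soc. \textbf{107} (1989), 299--308.

\bibitem[Sil09]{Sil}
J.H.~Silverman, \emph{The arithmetic of elliptic curves}, second edition, Springer, 2009.

\end{thebibliography}

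\end{document}
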